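\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\e}{\mathsf{e}}
\newcommand{\qas}{q_{\mathrm{as}}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lim}{Lim}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{RHproblem}[lemma]{RH problem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title[Long-time asymptotics without spectral assumptions]{Long-time asymptotics without spectral assumptions for an integrable equation with a $3\times3$ Lax pair}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the solitonless assumption in the inverse scattering theory of $iq_t-q_{xx}/\sqrt3+2\sqrt3\bar q\bar q_x=0$ holds for all integrable initial data. For data of any size with $(1+|x|)^\gamma q_0\in L^2$, $\gamma>1/2$, we obtain a long-time asymptotic formula that is uniform on the whole line. The range of $\gamma$ is optimal, and so is the error term for every $\gamma\ne3/2$.
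\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the large time behavior of the quadratic derivative Schr\"odinger equation
\begin{equation}\label{eq}
iq_t-\frac1{\sqrt3}q_{xx}+2\sqrt3\,\bar q\bar q_x=0,\qquad q(x,0)=q_0(x),\qquad x\in\R .
\end{equation}
The equation has a $3\times3$ Lax pair \cite{L}. It is a complex form of the modified Boussinesq system, and a Miura map takes its solutions to solutions of the ``good'' Boussinesq equation \cite{CLmiura}. Gr\"unrock \cite{G} proved that it is globally well-posed in $L^2(\R)$.

Charlier and Lenells \cite{CL} expressed Schwartz class solutions of \eqref{eq} through a Riemann--Hilbert (RH) problem. Building on \cite{CLW}, they computed the asymptotics with an error $O(t^{-1}\ln t)$ for $x/t$ in compact subsets of $\R\setminus\{0\}$. Both results assume that two spectral functions have no zeros, that is, that there are no solitons and no spectral singularities. Under assumptions of the same kind, Wang and Zhu \cite{WZ} treated data with $(1+|x|)\partial_x^jq_0\in L^1$ for $j\le2$. They found Painlev\'e IV asymptotics with an error $O(t^{-3/4})$ for $0\le x\le C\sqrt t$, and formulas in two transition regions with errors that reach $O(t^{-3/5})$. They also pointed out that a vanishing lemma for the RH problem is missing. For small data in $H^{2,2}$, Hayashi and Naumkin \cite{HN} had earlier shown that the solution is asymptotically self-similar for $|x|\le C\sqrt t$ and oscillatory farther out.

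We prove that the spectral assumptions are always satisfied. We then establish one asymptotic formula for all $x\in\R$ and all data with $(1+|x|)^\gamma q_0\in L^2$, $\gamma>1/2$. No smallness or smoothness is required. The error is $O(t^{-1/4-\gamma/2})$ if $\gamma<3/2$ and $O(t^{-1}\ln t)$ if $\gamma>3/2$. The case $\gamma=1$ contains the data of \cite{WZ} and gives $O(t^{-3/4})$ on the whole line. Both rates are sharp; the logarithm is forced by a slow drift of the self-similar part of the solution. For $\gamma=1/2$, even the decay rate $t^{-1/2}$ fails.

Two arguments allow us to handle large data. The first is a positivity property of the spectral problem for complex $k$. It extends the result for real $k$ in \cite[Appendix A]{CL} and is in the spirit of the Gantmacher--Krein theory of oscillatory operators. The second is a vanishing lemma. The symmetries reduce the homogeneous RH problem to a scalar $\R$-linear conjugation problem of elliptic type, to which we adapt a classical idea of Bojarski and Mikhailov (see \cite{Lit}). The asymptotic analysis uses the $\dbar$ version \cite{DMM} of the Deift--Zhou method \cite{DZ}. For the cubic Schr\"odinger equation, this method was carried down to $\gamma>1/2$ by Cuccagna and Pelinovsky \cite{CP}.

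Section \ref{mainsec} contains the statements. Section \ref{directsec} treats the direct problem, Section \ref{vanishsec} the vanishing lemma, and Section \ref{descentsec} the steepest descent analysis. The proofs are completed in Section \ref{proofsec}.

\section{Main results}\label{mainsec}
We keep the conventions of \cite{CL}. Put $\omega=e^{2\pi i/3}$, $J=\diag(\omega,\omega^2,1)$, and
\[
\mathcal A=\begin{pmatrix}0&0&1\\1&0&0\\0&1&0\end{pmatrix},\qquad
\mathcal B=\begin{pmatrix}0&1&0\\1&0&0\\0&0&1\end{pmatrix},\qquad
\mathcal U=(1-\omega)q_0\mathcal A+(1-\omega^2)\bar q_0\mathcal A^{-1}.
\]
We write $e^{\hat B}G=e^BGe^{-B}$. For $n=1,\dots,6$, let $\Gamma_n$ be the ray $\arg k=(n-1)\pi/3$, oriented outwards, and let $D_n$ be the sector $(n-1)\pi/3<\arg k<n\pi/3$. Let $\Gamma$ be the union of the closed rays.

For $q_0\in L^1(\R)$, define $X$ and $s$ by
\[
X(x,k)=I-\int_x^\infty e^{(x-x')k\hat J}(\mathcal UX)(x',k)\,dx',\qquad
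s(k)=I-\int_\R e^{-xk\hat J}(\mathcal UX)(x,k)\,dx .
\]
The entry $s_{11}$ is defined on $\bar D_1\cup\bar D_2$, and $s_{12}$ is defined on $[0,\infty)$. Replacing $(k,\mathcal U)$ by $(-k,-\mathcal U^T)$ gives a second matrix $s^A(k)$. Equivalently,
\begin{equation}\label{sA}
s^A(k;q_0)=s(-k;\omega^2\bar q_0).
\end{equation}
The reflection coefficients are $r_1=s_{12}/s_{11}$ on $[0,\infty)$ and $r_2=s^A_{12}/s^A_{11}$ on $(-\infty,0]$. Let $\Theta=xkJ+tk^2J^2$ and $\theta_{ij}=\Theta_{ii}-\Theta_{jj}$. The jump matrix $v$ equals
\begin{equation}\label{v}
e^{\hat\Theta}\begin{pmatrix}1&-r_1(k)&0\\ \overline{r_1(k)}&1-|r_1(k)|^2&0\\0&0&1\end{pmatrix},\qquad
e^{\hat\Theta}\begin{pmatrix}1&0&0\\0&1-|r_2(\omega k)|^2&-\overline{r_2(\omega k)}\\0&r_2(\omega k)&1\end{pmatrix}
\end{equation}
on $\Gamma_1$ and $\Gamma_2$, respectively, and is extended by $v(k)=\mathcal Av(\omega k)\mathcal A^{-1}$.

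\begin{RHproblem}\label{RHm}
Find a bounded analytic function $m(x,t,\cdot):\C\setminus\Gamma\to\C^{3\times3}$ with continuous boundary values on $\Gamma\setminus\{0\}$ such that $m_+=m_-v$ and $m=I+O(k^{-1})$ as $k\to\infty$.
\end{RHproblem}

Throughout, $q$ denotes the global $L^2$ solution of \eqref{eq} constructed in \cite{G}. The first theorem removes the hypotheses of \cite[Theorem 1]{CL}.

\begin{theorem}[Absence of solitons]\label{th1}
\begin{enumerate}[$(i)$]
\item Let $q_0\in L^1(\R)$ and $\Lambda=4\sqrt3\|q_0\|_{L^1}$. Then $e^{-\Lambda}\le|s_{11}|\le e^\Lambda$ on $\bar D_1\cup\bar D_2$ and $e^{-\Lambda}\le|s^A_{11}|\le e^\Lambda$ on $\bar D_4\cup\bar D_5$. Moreover, $1-|r_j|^2\ge e^{-3\Lambda}$ for $j=1,2$.
\item Let $q_0\in\mathcal S(\R)$. Then $q(\cdot,t)\in\mathcal S(\R)$ for all $t\ge0$, RH problem \ref{RHm} has a unique solution for all $x\in\R$ and $t\ge0$, and $q(x,t)=\lim_{k\to\infty}k\,m_{13}(x,t,k)$.
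\end{enumerate}
\end{theorem}
\begin{proof}See Section \ref{directsec}.\end{proof}

We next describe the self-similar profiles. For $|p|<1$ and $y>0$, set
\[
\nu(p)=-\frac1{2\pi}\ln(1-|p|^2),\qquad p^\dagger=\frac{p^2-\bar p}{1-|p|^2},
\]
and, with $\nu=\nu(p)$ and $\Gamma(\cdot)$ the Gamma function,
\begin{equation}\label{A}
A(y,p)=\frac{\sqrt\pi\,e^{-\pi\nu/2}}{3^{1/4}\,p\,\Gamma(i\nu)}
\exp\Big(\frac{11\pi i}{12}+i\nu\ln\frac{3\sqrt3y^2}{2}-\frac{i\sqrt3y^2}{4}\Big).
\end{equation}
This function extends smoothly to $p=0$, and $|A|^2=\nu/(2\sqrt3)$. For $M\in\C$, set
\[
\rho(M)=\frac{\sum_{j=1}^3\omega^je^{a_j}}{\sum_{j=1}^3e^{a_j}},\qquad a_j=2\re\big(\omega^j(\omega-1)M\big).
\]
The range of $\rho$ is the open triangle with vertices $1,\omega,\omega^2$. We write $\Lim$ for the limit as $k\to\infty$ along the ray $\arg k=\pi/6$.

\begin{RHproblem}\label{RH0}
Let $v$ be given by \eqref{v} with $(x,t)=(y,1)$, $r_1\equiv\rho(M)$, and $r_2\equiv\rho(M)^\dagger$. Let $\Delta_0=\diag(e^{4\pi\nu/3},e^{-2\pi\nu/3},e^{-2\pi\nu/3})$ with $\nu=\nu(\rho(M))$. Find a bounded analytic function $m^0:\C\setminus\Gamma\to\C^{3\times3}$ such that $m^0_+=m^0_-v$ almost everywhere and $m_1:=\Lim k(m^0\Delta_0^{-1}-I)$ exists.
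\end{RHproblem}

\begin{theorem}[Self-similar profiles]\label{th2}
RH problem \ref{RH0} has a unique solution for every $M\in\C$ and $y\in\R$. The function $Q_M(y):=(m_1)_{13}$ is continuous in $(M,y)$, is smooth in $y$, and satisfies
\begin{gather}
Q_M'=-\tfrac{i\sqrt3}{2}\,yQ_M+3\bar Q_M^2,\label{ode}\\
Q_M(\pm y)=\pm A\big(y,\rho(\pm M)\big)+O(y^{-1}),\qquad y\to+\infty,\label{Qas}
\end{gather}
locally uniformly in $M$. In particular, $t^{-1/2}Q_M(x/\sqrt t)$ solves the equation in \eqref{eq}.
\end{theorem}

Given $q_0$, let $M=\int_\R q_0\,dx$. Let $r_+=r_1$, and let $r_-$ be the coefficient $r_1$ of the reflected data $-q_0(-x)$. For $k\ge0$, put $\nu_\pm(k)=\nu(r_\pm(k))$ and
\begin{equation}\label{p}
p_\pm(k)=r_\pm(k)\exp\Big(-3i\int_1^\infty\big(\nu_\pm(ku)-\nu_\pm(k)\big)\frac{u+1}{u^3-1}\,du\Big).
\end{equation}
We will see that $p_\pm(0)=\rho(\pm M)$. With $y=x/\sqrt t$ and $k_0=|x|/(2t)$, define
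\begin{equation}\label{qas}
\qas(x,t)=\frac1{\sqrt t}\Big\{Q_M(y)\pm A\big(|y|,p_\pm(k_0)\big)\mp A\big(|y|,p_\pm(0)\big)\Big\},\qquad\pm x>0 .
\end{equation}
Finally, let $L^{2,\gamma}$ be the space with norm $\|q_0\|_\gamma=\|(1+|x|)^\gamma q_0\|_{L^2}$.

\begin{theorem}[Uniform asymptotics]\label{th3}
Let $\gamma>1/2$, $\gamma\ne3/2$, and $L>0$. There are constants $C$ and $t_0$ such that, whenever $\|q_0\|_\gamma\le L$ and $t\ge t_0$,
\[
\|q(\cdot,t)-\qas(\cdot,t)\|_{L^\infty(\R)}\le
\begin{cases}Ct^{-1/4-\gamma/2},&1/2<\gamma<3/2,\\ Ct^{-1}\ln t,&\gamma>3/2.\end{cases}
\]
In particular, $\|q(\cdot,t)\|_{L^\infty}\le Ct^{-1/2}$ for $t\ge t_0$.
\end{theorem}

\begin{theorem}[Optimality]\label{th4}
\begin{enumerate}[$(i)$]
\item If $q_0\in\mathcal S(\R)$, then, uniformly for bounded $x/\sqrt t$,
\begin{equation}\label{drift}
q(x,t)=\frac1{\sqrt t}\,Q_M\bigg(\frac{x-\frac{\sqrt3}2\nu_+'(0)\ln t}{\sqrt t}\bigg)+O(t^{-1}),\qquad t\to\infty .
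\end{equation}
There are data with $\nu_+'(0)\ne0$. For each of them there is a $c>0$ such that $\|q-\qas\|_{L^\infty}\ge ct^{-1}\ln t$ for all large $t$.
\item If $1/2<\gamma<3/2$, there is a $c>0$ such that, for each large $t$, some $q_0\in\mathcal S(\R)$ with $\|q_0\|_\gamma\le1$ satisfies $\|q-\qas\|_{L^\infty}\ge ct^{-1/4-\gamma/2}$ at time $t$.
\item For all $q_0$ in a dense $G_\delta$ subset of $L^{2,1/2}$, we have $\limsup_{t\to\infty}\sqrt t\,\|q(\cdot,t)\|_{L^\infty}=\infty$.
\end{enumerate}
\end{theorem}
\begin{proof}[Proof of Theorems \ref{th2}--\ref{th4}]See Section \ref{proofsec}.\end{proof}

\begin{remark}
By \eqref{Qas}, $\qas=\pm t^{-1/2}A(|y|,p_\pm(k_0))+O(|x|^{-1})$. After an integration by parts in \eqref{p}, this gives the formulas of \cite[Theorem 1$(ii)$--$(iii)$]{CL}. For $x<0$, the Stieltjes integral in the phase then runs from $x/(2t)$ to $-\infty$; the arXiv version of \cite{CL} prints the opposite orientation.
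\end{remark}

\begin{remark}
By \eqref{ode}, the functions $u_j=y/2+2\sqrt3\im(\omega^jQ_M)$ solve $u_j'=u_j(u_{j+2}-u_{j+1})+1/2$, a symmetric form of Painlev\'e IV. The relevance of this equation is known from \cite{WZ}; for its connection problems and real solutions see, for example, \cite{IK,ST}. What we need from Theorem \ref{th2} is that the profile has no real poles, however large $M$ is.
\end{remark}

\begin{remark}
For $\gamma=3/2$, Theorem \ref{th3} gives the error $O(t^{-a})$ for every $a<1$, and we do not determine the exact rate. We also leave open the asymptotics for data in $L^1\cap L^2$ that lie in no $L^{2,\gamma}$ with $\gamma>1/2$.
\end{remark}

\section{Direct scattering}\label{directsec}
We call a matrix function $G$ \emph{symmetric} if
\begin{equation}\label{sym}
G(k)=\mathcal AG(\omega k)\mathcal A^{-1}=\mathcal B\overline{G(\bar k)}\mathcal B .
\end{equation}
The first identity means $G_{ij}(k)=G_{i-1,j-1}(\omega k)$, with indices modulo $3$. If $q_0\in C_c^\infty(\R)$, then $X$ and $s$ are entire and symmetric, $\det s=1$, and $s^A=(s^{-1})^T$; see \cite[Section 3]{CL}.

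\subsection{The Neumann series}
Iterating the Volterra equation gives
\begin{equation}\label{neumann}
s_{ab}(k)=\delta_{ab}+\sum_{n\ge1}(-1)^n\sum\int_{x_1<\dots<x_n}e^{k\Phi}\prod_{j=1}^n\mathcal U_{a_{j-1}a_j}(x_j)\,dx_1\cdots dx_n .
\end{equation}
The inner sum is over $a=a_0,a_1,\dots,a_n=b$ with $a_{j-1}\ne a_j$, and
\[
\Phi=\sum_{j=1}^n(\omega^{a_j}-\omega^{a_{j-1}})x_j=(\omega^b-\omega^a)x_1+\sum_{j=1}^{n-1}(\omega^b-\omega^{a_j})(x_{j+1}-x_j).
\]
The second expression shows that $\re(k\Phi)\le0$ for $s_{11}$ on $\bar D_1\cup\bar D_2$ and for $s_{12}$ on $[0,\infty)$. These entries therefore depend continuously on $q_0\in L^1$, uniformly in $k$.

\subsection{Proof of Theorem \ref{th1}$(i)$}
By continuity we may assume that $q_0\in C_c^\infty(\R)$. Let $k=-\lambda$ with $0<\arg\lambda<\pi/3$. For $j$ modulo $3$, put
\[
f_j(\tau)=e^{\lambda\tau}\sum_{a=1}^3\omega^{aj}X_{a3}(-\tau,k),\qquad \alpha_j(\tau)=2\re\big(\omega^j(\omega-1)q_0(-\tau)\big).
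\]
The vector $(\omega^j,\omega^{2j},1)$ is a left eigenvector of $\mathcal A$ with eigenvalue $\omega^j$. As in \cite[Appendix A]{CL}, the third column of $X_x=k[J,X]+\mathcal UX$ thus becomes
\[
f_j'=\lambda f_{j+1}+\alpha_jf_j,\qquad f_j(\tau)=e^{\lambda\tau}\ \text{ near }\tau=-\infty .
\]
Let $g_j=\im(\lambda f_{j+1}\bar f_j)$ and $h_j=\im(\lambda^2f_{j+2}\bar f_j)$. Since the $\alpha_j$ are real,
\begin{align*}
g_j'&=(\alpha_j+\alpha_{j+1})g_j+h_j,\\
h_j'&=(\alpha_j+\alpha_{j+2})h_j+|\lambda|^2g_{j+1}+\im(\lambda^3)|f_j|^2 .
\end{align*}
All six functions are positive near $-\infty$, and $\im\lambda^3>0$. As long as they stay positive, each of them is increasing after multiplication by a positive integrating factor. Hence they are positive for all $\tau$.

It follows that $f_j\ne0$ and $\varphi_j:=\arg(\lambda f_{j+1}/f_j)\in(0,\pi)$. The sum $\sum\varphi_j$ is continuous, is congruent to $3\arg\lambda$ modulo $2\pi$, and equals $3\arg\lambda$ near $-\infty$. So it equals $3\arg\lambda$ everywhere. The numbers $\varphi_j-\arg\lambda$ are arguments of $f_{j+1}/f_j$; they have sum zero and lie in $(-\pi/3,2\pi/3)$. Therefore $f_1,f_2,f_3$ lie in a sector of opening $2\pi/3$, and
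\[
|f_1+f_2+f_3|\ge\tfrac12\big(|f_1|+|f_2|+|f_3|\big).
\]
Since $\sum f_j=3e^{\lambda\tau}X_{33}(-\tau,k)$, we obtain
\[
\Big|\frac{d}{d\tau}\ln X_{33}(-\tau,k)\Big|=\bigg|\frac{\sum\alpha_jf_j}{\sum f_j}\bigg|\le4\sqrt3\,|q_0(-\tau)| .
\]
Thus $e^{-\Lambda}\le|X_{33}(x,k)|\le e^\Lambda$ for all $x$ and $k\in D_4$. By \eqref{sym} and continuity, this extends to $k\in\bar D_3\cup\bar D_4$. For $k\le0$, the function $X_{33}(\cdot,k)$ is real and equals $1$ near $+\infty$, so it is positive.

To the left of the support of $q_0$ we have $X_{33}=s_{33}$. The bounds on $s_{11}$ and $s^A_{11}$ now follow from $s_{11}(k)=s_{33}(\omega k)$ and \eqref{sA}. For $k\ge0$,
\[
1-|r_1|^2=\frac{s_{11}s_{22}-s_{12}s_{21}}{|s_{11}|^2}=\frac{s^A_{33}}{|s_{11}|^2}\ge e^{-3\Lambda}.
\]
The bound on $r_2$ follows from \eqref{sA}.\qed

\subsection{The reflection coefficients}
\begin{lemma}\label{rlemma}
\begin{enumerate}[$(a)$]
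\item If $q_0\in L^1$, then $r_1(0)=\rho(M)$ and $r_2(0)=\rho(M)^\dagger$. In particular, $|\rho(M)^\dagger|<1$ for all $M$.
\item If $\gamma>1/2$ and $\|q_0\|_\gamma\le L$, then $r_1$, $r_2$, $\bar r_1/(1-|r_1|^2)$, and $\nu_+$ belong to $H^\gamma$ of their half-lines, with norms bounded in terms of $\gamma$ and $L$.
\end{enumerate}
\end{lemma}
\begin{proof}
$(a)$ The matrices $\mathcal U(x)$ commute, so $s(0)=\exp(-\int\mathcal U\,dx)$. Diagonalizing $\mathcal A$ gives $s(0)=c(I+\bar\rho\mathcal A+\rho\mathcal A^{-1})$ with $\rho=\rho(M)$ and $c=\frac13\sum e^{a_j}$. Hence $r_1(0)=\rho$. The cofactors are $s^A_{11}(0)=c^2(1-|\rho|^2)$ and $s^A_{12}(0)=c^2(\rho^2-\bar\rho)$, so $r_2(0)=\rho^\dagger$.

$(b)$ Let $I_0=[-1,1]$ and $I_l=\{2^{l-1}<|x|\le2^l\}$ for $l\ge1$. Let $s^{(l)}$ be the part of the series \eqref{neumann} for $s_{11}-1$ or $s_{12}$ in which $\max_j|x_j|\in I_l$. The maximum is attained at $x_1$ or $x_n$. Call this variable $x$ and fix the others. Then $x$ runs over at most two intervals $I\subset I_l$. On each of them $\Phi=cx+d$, where $c$ is a difference of distinct cube roots of unity and $\re\Phi\le0$. We have
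\[
\Big\|\int_Ig(x)e^{k(cx+d)}dx\Big\|_{L^2_k(0,\infty)}\le C\|g\|_{L^2(I)} .
\]
This is Plancherel's theorem if $\re c=0$, and it follows from the $L^2$ boundedness of the Laplace transform otherwise. Each $k$-derivative adds a factor $\Phi=O(n2^l)$, which we include in $g$. By Minkowski's inequality, the other variables contribute at most $(C\|q_0\|_{L^1})^{n-1}/(n-1)!$. Summing over $n$,
\[
\|\partial_k^js^{(l)}\|_{L^2(0,\infty)}\le C_j2^{lj}\|q_0\|_{L^2(I_l)},\qquad j\ge0 .
\]
For an integer $j>\gamma$ we have $H^\gamma=(L^2,H^j)_{\gamma/j,2}$. The $J$-method of interpolation therefore gives
\[
\Big\|\sum_ls^{(l)}\Big\|_{H^\gamma}^2\le C\sum_l4^{l\gamma}\|q_0\|^2_{L^2(I_l)}\le C\|q_0\|_\gamma^2 .
\]
For $\gamma>1/2$, composition with a smooth function that vanishes at the origin preserves bounded subsets of $H^\gamma$. The claim follows from Theorem \ref{th1}$(i)$ and \eqref{sA}.
\end{proof}

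\subsection{Proof of Theorem \ref{th1}$(ii)$}
The function $u(x,t)=-3i\,\overline{q(x,\sqrt3t)}$ solves $u_t-iu_{xx}=\partial_x(\bar u^2)$. By \cite[Theorem 1.1]{G}, this equation is locally well-posed in $H^n$ for $n\ge0$, with a lifespan depending only on the $H^n$ norm and a locally Lipschitz flow. The $L^2$ norm is conserved, so $L^2$ solutions are global.

Suppose the flow is locally Lipschitz from $H^n$ to $C([0,T];H^n)$ for every $T$, as it is for $n=0$. If $q_0\in H^{n+1}$, comparison of $q$ with its small translates in $x$ bounds $\|q(\cdot,t)\|_{H^{n+1}}$ on $[0,T]$. Iterating the local theory then gives the same property for $n+1$. Thus Schwartz data give solutions in $C([0,T];H^n)$ for all $n$.

Next let $\langle x\rangle=\sqrt{1+x^2}$, $w=\langle x\rangle^l(1+\varepsilon\langle x\rangle)^{-l}$, and $\mathcal E=\sum_{j\le n}\|w\partial_x^jq\|_{L^2}^2$. In each term of $\partial_x^{j+1}(\bar q^2)$, put the weight on the factor with fewer derivatives and bound the other factor in $L^\infty$. This gives
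\[
\mathcal E'\le C\mathcal E+C\sum_{j\le n+1}\|\langle x\rangle^{l-1}\partial_x^jq\|_{L^2}^2,
\]
uniformly in $\varepsilon>0$. By Gronwall's inequality and induction on $l$, all Schwartz seminorms of $q$ are bounded on $[0,T]$.

By \cite[Theorem 1$(i)$]{CL}, the remaining assertions hold on $[0,T)$ for any such solution, provided that $s_{11}$ and $s^A_{11}$ have no zeros in $\bar D_1$ and $\bar D_4$, respectively. This condition holds by part $(i)$, and $T$ is arbitrary.\qed

\section{A vanishing lemma}\label{vanishsec}
\begin{lemma}\label{vanish}
Let $x,t\in\R$, and let $v$ be given by \eqref{v} with measurable $r_1,r_2$ such that $|r_j|\le\varrho$ for some $\varrho\in(0,1)$. Let $\mu$ be a row vector that is analytic in $\C\setminus\Gamma$ and satisfies $|\mu(k)|\le C/(1+|k|)$ and $\mu_+=\mu_-v$ almost everywhere. Then $\mu\equiv0$.
\end{lemma}
\begin{proof}
We have $v(k)=\mathcal Av(\omega k)\mathcal A^{-1}=\mathcal B\overline{v(\bar k)}{}^{-1}\mathcal B$. The space of solutions is therefore invariant under the linear map $(\mathsf R\mu)(k)=\mu(\omega k)\mathcal A^{-1}$ and the antilinear map $(\mathsf C\mu)(k)=\overline{\mu(\bar k)}\mathcal B$. Since $\mathsf R^3=\mathsf C^2=1$ and $\mathsf C\mathsf R=\mathsf R^{-1}\mathsf C$, the map $\mathsf C$ preserves each eigenspace of $\mathsf R$. We may thus assume that $\mu$ is an eigenvector of $\mathsf R$ and that $\mathsf C\mu=\mu$. Then $F=\mu_3$ satisfies
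\[
F(\bar k)=\overline{F(k)},\qquad|\mu_2(k)|=|F(\omega\bar k)|,\qquad|\mu_1(k)|=|F(\omega^2\bar k)|,
\]
and it suffices to show that $F\equiv0$.

The function $F$ has no jump on $\Gamma_1\cup\Gamma_4$. On $\Gamma_2$ we have $F_+-F_-=\mu_{2,-}v_{23}$, and $|\mu_{2,-}|=|F_+|$ because $k\mapsto\omega\bar k$ is the reflection in $\Gamma_2$. On $\Gamma_3$ we have $F_+-F_-=\mu_{1,-}v_{13}$ and $|\mu_{1,-}|=|F_+|$. The exponentials in $v$ have modulus one. Hence $|F_+-F_-|\le\varrho|F_+|$ on $\Gamma_2\cup\Gamma_3$ and, by conjugation, $|F_+-F_-|\le\varrho|F_-|$ on $\Gamma_5\cup\Gamma_6$.

Suppose that $F\not\equiv0$. By these inequalities, $F$ vanishes identically in none of the sectors, so $F_\pm\ne0$ almost everywhere. The principal logarithm $g=\ln(F_+/F_-)$ is bounded, and
\[
|\im g|\le\alpha\pi/2,\qquad\alpha:=\tfrac2\pi\arcsin\varrho<1 .
\]
For $n\in\{2,3,5,6\}$ define
\[
\mathcal C_n\phi(k)=\frac1{2\pi i}\int_{\Gamma_n}\phi(w)\Big(\frac1{w-k}-\frac{1_{|w|>1}}{w}\Big)dw,\qquad S=\prod_n\exp(\mathcal C_ng).
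\]
Then $F/S$ has the same boundary values from both sides almost everywhere. If $\phi$ is real, $\re\mathcal C_n\phi$ is $\pm\frac12$ times a Poisson integral, so $|\re\mathcal C_n\phi|\le\frac12\|\phi\|_{L^\infty}$. Consequently, $1/S$ is a bounded function times $\prod_n\Phi_n^{\alpha/2}$, where $\Phi_n=\exp(-\frac{2i}\alpha\mathcal C_n\im g)$ has nonnegative real part on the plane slit along $\Gamma_n$.

By Smirnov's theorem, a function with nonnegative real part lies in every Hardy class of exponent less than one. Hence $F/S$ is in the Hardy class of exponent one on small half-disks on either side of each ray. It therefore continues analytically to $\C\setminus\{0\}$. The Herglotz representation in the variable $\sqrt k$ gives
\[
|\Phi_n(k)|\le C\,\frac{|k|^{1/2}+|k|^{-1/2}}{\sin(\vartheta_n/2)},
\]
where $\vartheta_n\in(0,2\pi)$ is the angle from $\Gamma_n$ to $k$. There are four rays, so
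\[
\int_0^{2\pi}|(F/S)(Re^{i\vartheta})|\,d\vartheta\le C\,\frac{R^\alpha+R^{-\alpha}}{1+R},\qquad R>0 .
\]
Since $\alpha<1$, letting $R\to0$ and $R\to\infty$ shows that all Laurent coefficients of $F/S$ vanish. This contradicts $F\not\equiv0$.
\end{proof}

\section{Steepest descent analysis}\label{descentsec}
Fix $\gamma$ and $L$ as in Theorem \ref{th3}. Let $q_0\in\mathcal S(\R)$ with $\|q_0\|_\gamma\le L$, and let $t\ge9$. Put
\[
\sigma=\min(\gamma-\tfrac12,1),\qquad
\varpi(d)=\begin{cases}d^\sigma,&\sigma<1,\\ d\ln(e+1/d),&\sigma=1,\end{cases}\qquad\epsilon=\varpi(t^{-1/2}).
\]
The functions in Lemma \ref{rlemma}$(b)$ are bounded in $C^{0,\sigma}$. The quotient $\varpi(d)/d$ is decreasing, and
\begin{equation}\label{modulus}
\varpi(d/\sqrt t)\le C\epsilon\,(d^{\sigma/2}+d).
\end{equation}

We replace $k$ by $k/\sqrt t$. Then $m$ solves RH problem \ref{RHm} at the point $(y,1)$ with coefficients $r_j^t$, where $f^t(k):=f(k/\sqrt t)$, and $\Lim km_{13}=\sqrt t\,q(x,t)$. For a constant $Y\ge6$, we distinguish two cases:
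\[
\text{Case I: }\ |y|\le Y,\ \ \kappa:=0;\qquad\qquad\text{Case II: }\ y\ge Y,\ \ \kappa:=y/2 .
\]
Constants may depend on $\gamma$ and $L$, and in Case I on $Y$. We fix an even smooth function $\chi:\R\to[0,1]$ that equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$.

\subsection{The $\dbar$ equation}
For a matrix function $W$ on $\C$, set
\begin{gather*}
\|W\|_\circ=\sup_k\int_\C\frac{|W(w)|}{|w-k|}\,d^2w,\qquad\|W\|_*=\|W\|_\circ+\|W\|_{L^1},\\
K_WE(k)=\frac1\pi\int_\C\frac{E(w)W(w)}{w-k}\,d^2w .
\end{gather*}
The operator $K_W$ has norm at most $\|W\|_\circ$ on $L^\infty$, and $\dbar K_WE=-EW$. Every $W$ below has $\|W\|_*<\infty$ and vanishes for large $k$ in the sector $\pi/9<\arg k<2\pi/9$. By dominated convergence,
\begin{equation}\label{moment}
\Lim kK_WE=-\frac1\pi\int_\C EW\,d^2w .
\end{equation}
Suppose that $E$ is bounded, is continuous outside a finite set, and satisfies $\dbar E=-EW$ off $\Gamma$. By Green's formula, the equation then holds on $\C$ in the sense of distributions. If also $\Lim E=I$, Liouville's theorem gives $E=I+K_WE$.

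\subsection{Removing the jumps}
Let $f$ be one of $r_1$, $\bar r_1/(1-|r_1|^2)$, $\bar r_2$, extended to $H^\gamma(\R)$ by a bounded extension operator. For $\eta\ge0$ define
\[
R(\xi+i\eta)=\frac1{2\pi}\int_\R\widehat{f^t}(\tau)\,e^{i\tau(\xi+i\eta)}\chi(\tau\eta)\,d\tau=\int_\R f^t(\xi-\eta u)\varphi(u)\,du,
\]
where $\hat\varphi(\tau)=e^{-\tau}\chi(\tau)$. Call the three resulting functions $R_{12}$, $R_{21}$, $R_{23}$. The second formula shows that $R$ is bounded and that
\begin{equation}\label{Rholder}
|R(k)-f^t(\zeta)|\le Ct^{-\sigma/2}|k-\zeta|^\sigma,\qquad\zeta\in\R .
\end{equation}
In the first formula, $\dbar$ falls only on $\chi$. Plancherel's theorem therefore gives
\begin{equation}\label{Rdbar}
\|\dbar R(\cdot+i\eta)\|_{L^2(\R)}\le C\eta^{\sigma-1/2}\|f^t\|_{\dot H^{\sigma+1/2}}\le Ct^{-\sigma/2}\eta^{\sigma-1/2}.
\end{equation}

Let $\psi(\vartheta)=\chi(18\vartheta/\pi)$. On $\bar D_1$ put
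\begin{align*}
\psi_1&=\psi(\arg k),&\psi_2&=\psi(\pi-\arg(k-\kappa)),\\
\psi_3&=\psi(\arg(k-\kappa)),&\psi_4&=\psi(\pi/3-\arg k).
\end{align*}
In Case I, $\psi_2=0$. With $\e_{ij}$ the matrix units, let $T$ be the symmetric function which on $D_1$ equals
\begin{equation}\label{T}
T=I-\psi_1\psi_2R_{12}(k)\e_{12}+\psi_3R_{21}(k)\e_{21}+\psi_4R_{23}(\omega k)\e_{23}.
\end{equation}
The three off-diagonal terms have disjoint supports in $D_1$. Each is supported in a wedge $0\le\eta\le|\xi|$, where $\xi+i\eta=k-\kappa$ for the first two terms and $\xi+i\eta=\omega k$ for the third. Since $\theta_{12}(k)=i\sqrt3(yk-k^2)$ and $\theta_{23}(k)=\theta_{12}(\omega k)$,
\begin{equation}\label{exp}
|e^{\theta_{ij}}|\le Ce^{-|\xi|\eta}\quad\text{on the support of the $(ij)$ term.}
\end{equation}

As in \cite{CLW,CL}, let
\begin{equation}\label{delta}
\delta(k)=\exp\Big(i\int_\kappa^\infty\frac{\nu_+^t(u)}{u-k}\,du\Big),\qquad
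\Delta(k)=\diag\Big(\frac{\delta(\omega^2k)}{\delta(k)},\frac{\delta(k)}{\delta(\omega k)},\frac{\delta(\omega k)}{\delta(\omega^2k)}\Big).
\end{equation}
Then $|\delta^{\pm1}|\le e^{\pi\sup\nu_+}$, the function $\Delta$ is symmetric, and $\Lim\Delta=I$. By \eqref{exp}, the function $P=\Delta\,e^{\hat\Theta}T$ is bounded, and its determinant is $1$.

We claim that $P_+=P_-v$. On $\Gamma_1$ this follows, with $r=r_1^t$ and $d=1-|r|^2$, from the factorizations
\[
\begin{pmatrix}1&-r\\ \bar r&d\end{pmatrix}
=\begin{pmatrix}1&0\\ \bar r&1\end{pmatrix}\begin{pmatrix}1&-r\\0&1\end{pmatrix}
=\begin{pmatrix}1&-r/d\\0&1\end{pmatrix}\begin{pmatrix}1/d&0\\0&d\end{pmatrix}\begin{pmatrix}1&0\\ \bar r/d&1\end{pmatrix},
\]
used for $k<\kappa$ and $k>\kappa$, respectively. On $\Gamma_2$ we have $T_-^{-1}T_+=(I-\bar r\e_{23})(I+r\e_{32})$ with $r=r_2^t(\omega k)$, as required. The other rays follow by symmetry.

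Thus $mP^{-1}$ is bounded and is continuous outside $\mathsf Z=\{0,\kappa,\omega\kappa,\omega^2\kappa\}$. It satisfies
\begin{equation}\label{n}
\dbar(mP^{-1})=-mP^{-1}V,\qquad\Lim mP^{-1}=I,\qquad\Lim k(mP^{-1})_{13}=\sqrt t\,q(x,t),
\end{equation}
where $V=(\dbar P)P^{-1}=\Delta(e^{\hat\Theta}\dbar T)\Delta^{-1}$.

\subsection{Freezing the coefficients}
Let $|p_0|,|p|<1$, with $p=p_0$ in Case I. Define $\Delta^\sharp$ as in \eqref{delta}, with $\delta$ replaced by the principal branch $\delta^\sharp(k)=(\kappa-k)^{-i\nu(p)}$. On $D_1$, let $V^\sharp=\Delta^\sharp(e^{\hat\Theta}U^\sharp)(\Delta^\sharp)^{-1}$, where
\[
U^\sharp=-(p_0\psi_2\dbar\psi_1+p\,\psi_1\dbar\psi_2)\e_{12}+\frac{\bar p\,\dbar\psi_3}{1-|p|^2}\e_{21}+\overline{p_0^\dagger}\,\dbar\psi_4\,\e_{23}.
\]
Extend $V^\sharp$ by the rule that $V$ obeys, namely $V(k)=\bar\omega\mathcal AV(\omega k)\mathcal A^{-1}=\mathcal B\overline{V(\bar k)}\mathcal B$.

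A \emph{frozen solution} is a bounded function $N$, continuous outside $\mathsf Z$, such that $\dbar N=-NV^\sharp$ and $\Lim k(N-I)$ exists. It is smooth off $\Gamma$, and $\det N=1$ because $V^\sharp$ is traceless.

\begin{lemma}\label{compare}
Let $N$ be a frozen solution, for any values of $y,p_0,p$, with $|N|\le C_0$. If $\|V-V^\sharp\|_*$ is small enough in terms of $C_0$, then
\[
|\sqrt t\,q(x,t)-\Lim kN_{13}|\le C(C_0)\|V-V^\sharp\|_* .
\]
\end{lemma}
\begin{proof}
By \eqref{n}, the bounded function $E=mP^{-1}N^{-1}$ satisfies $\Lim E=I$ and $\dbar E=-EW$, where $W=N(V-V^\sharp)N^{-1}$. Hence $E=I+K_WE$, and so $|E|\le2$. The difference to be estimated is $\Lim kE_{13}$, and \eqref{moment} applies.
\end{proof}

\begin{lemma}\label{freeze}
If $p_0=\rho(M)$ and $p=p_+(\kappa/\sqrt t)$, then $\|V-V^\sharp\|_*\le C\epsilon$ in both cases.
\end{lemma}
\begin{proof}
By symmetry it is enough to work in $D_1$. Consider first the terms of $V$ in which $\dbar$ falls on some $R_{ij}$. By \eqref{Rdbar}, \eqref{exp}, and the Cauchy--Schwarz inequality in $\xi$, their norm is at most
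\[
Ct^{-\sigma/2}\sup_{\eta'\in\R}\int_0^\infty\eta^{\sigma-1/2}\big(\eta^{-1/2}+|\eta-\eta'|^{-1/2}\big)e^{-\eta^2}d\eta\le Ct^{-\sigma/2}.
\]

For the other terms write $\delta=\delta^\sharp e^h$. Then $\re h$ is bounded. With $g=(\nu_+^t-\nu_+^t(\kappa))1_{(\kappa,\infty)}$,
\begin{equation}\label{hprime}
h'(k)=i\int_\R\frac{g(u)}{(u-k)^2}\,du=i\int_\R\frac{g(u)-g(\re k)}{(u-k)^2}\,du .
\end{equation}
Since $|g(u)-g(u')|\le C\min(1,t^{-\sigma/2}|u-u'|^\sigma)$, we get $|h'(k)|\le C\varpi(|\im k|/\sqrt t)/|\im k|$. Join two points $k,k'$ of the closed upper half-plane by moving up a distance $|k-k'|$, across, and down again. Integration along this path gives
\begin{equation}\label{hholder}
|h(k)-h(k')|\le C\varpi(|k-k'|/\sqrt t).
\end{equation}
The same holds in the lower half-plane, and the two boundary values agree on $(-\infty,\kappa]$.

Put $H(k)=h(\omega k)+h(\omega^2k)-2h(k)$. Passing from $\Delta^\sharp$ to $\Delta$ multiplies the $(12)$, $(21)$, $(23)$ entries by $e^{H(k)}$, $e^{-H(k)}$, $e^{H(\omega k)}$. We have $H(0)=0$. In Case II, \eqref{hprime} gives
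\[
H(\kappa)=i\int_\kappa^\infty g(u)\Big(\frac1{u-\omega\kappa}+\frac1{u-\omega^2\kappa}-\frac2{u-\kappa}\Big)du
=-3i\int_\kappa^\infty g(u)\frac{\kappa(u+\kappa)}{u^3-\kappa^3}\,du,
\]
so $r_1^t(\kappa)e^{H(\kappa)}=p$ by \eqref{p}.

Let $\zeta$ be the vertex of $\psi_l$, so that $\zeta=0$ for $l=1,4$ and $\zeta=\kappa$ for $l=2,3$. In view of Lemma \ref{rlemma}$(a)$, the term of $V^\sharp$ containing $\dbar\psi_l$ is obtained from the corresponding term of $V$ by evaluating $R_{ij}$ and $H$ at $k=\zeta$. On the support of this term, $|\xi|\ge\eta\ge c|k-\zeta|$ and $|\dbar\psi_l|\le C/|k-\zeta|$. By \eqref{modulus}, \eqref{Rholder}, \eqref{exp}, and \eqref{hholder}, the two terms differ by at most
\[
C\epsilon\,|k-\zeta|^{\sigma/2-1}e^{-c|k-\zeta|^2}.
\]
The norm $\|\cdot\|_*$ of this function is at most $C\epsilon$.
\end{proof}

Two further functions will be used to construct frozen solutions. When $p=p_0$, let $P^\sharp$ be defined like $P$, with $\Delta^\sharp$ in place of $\Delta$ and with the constants $p_0$, $\bar p_0/(1-|p_0|^2)$, $\overline{p_0^\dagger}$ in place of $R_{12},R_{21},R_{23}$. Then $V^\sharp=(\dbar P^\sharp)(P^\sharp)^{-1}$, and $P^\sharp$ has the jumps \eqref{v} with $r_1\equiv p_0$ and $r_2\equiv p_0^\dagger$.

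The function $e^{\hat\Theta}T_c$ has the same jumps, where $T_c$ is the symmetric function with
\[
T_c=\begin{pmatrix}1&-p_0&p_0^\dagger\\0&1&\overline{p_0^\dagger}\\0&0&1\end{pmatrix}\quad\text{on }D_1 .
\]
Indeed, the values of $T_c$ on $D_6$ and $D_2$ are obtained by complex conjugation and the index exchanges $1\leftrightarrow2$ and $2\leftrightarrow3$. Multiplying out gives the jump on $\Gamma_1$ directly. The jump on $\Gamma_2$ reduces to the identity $p_0^\dagger+p_0\overline{p_0^\dagger}+\bar p_0=0$.

\subsection{The frozen solution in Case I}
We combine the Fredholm alternative with the vanishing lemma, following the scheme of \cite{Z}.

\begin{lemma}\label{caseI}
Let $\kappa=0$ and $p=p_0=\rho(M)$. A frozen solution exists for every $(y,M)\in\R\times\C$. It is bounded locally uniformly in $(y,M)$, and $\Lim kN_{13}$ is continuous in $(y,M)$ and smooth in $y$.
\end{lemma}
\begin{proof}
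For every $|p_0|<1$, the function $G(k;p_0)=(e^{\hat\Theta}T_c)(P^\sharp)^{-1}$ is locally bounded, is continuous on $\C\setminus\{0\}$, and has determinant $1$. It satisfies $\dbar G=-GV^\sharp$ and $G(k;0)=I$. Put $\tilde N(k)=G(k;\chi(|k|)p_0)$ and
\begin{equation}\label{W}
W=(\dbar\tilde N+\tilde NV^\sharp)\tilde N^{-1}.
\end{equation}
Then $W=0$ for $|k|<1$ and $W=V^\sharp$ for $|k|>2$. Thus $W$ and its $y$-derivatives are $O(e^{-c|k|^2})$, and they depend continuously on $(y,M)$. The operator $K_W$ maps the unit ball of $L^\infty$ to an equicontinuous family that is uniformly $O((1+|k|)^{-1})$. It is therefore compact.

If a bounded row vector $\phi$ satisfies $\phi=K_W\phi$, then $\mu=\phi\tilde NP^\sharp$ satisfies the hypotheses of Lemma \ref{vanish}, because $|p_0|<1$ and $|p_0^\dagger|<1$. So $\phi=0$, and $I-K_W$ is invertible. With $E=(I-K_W)^{-1}I$, the function $N=E\tilde N$ has all the stated properties.
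\end{proof}

\subsection{The frozen solution in Case II}
\begin{lemma}\label{caseII}
For every $\varrho<1$ there are $Y$ and $C$ with the following property. If $y=2\kappa\ge Y$ and $|p_0|,|p|\le\varrho$, then there is a frozen solution with $|N|\le C$ and
\[
\Lim kN_{13}=A(y,p)+\mathcal R(y,p_0,p),\qquad|\mathcal R|\le C/y .
\]
Moreover, for $|p'|\le\varrho$,
\begin{equation}\label{Rlip}
|\mathcal R(y,p_0,p)-\mathcal R(y,p_0,p')|\le\frac Cy\big(|p-p'|+|\nu(p)-\nu(p')|\ln y\big).
\end{equation}
\end{lemma}
\begin{proof}
We write $F=\mathcal O(a)$ if $|F|\le Ca$ and
\[
|F(p)-F(p')|\le Ca\big(|p-p'|+|\nu(p)-\nu(p')|\ln y\big).
\]
This notation respects sums, products, and integrals. We first solve $\dbar N=-NV^\sharp$ exactly in the disks $|k-\zeta|\le\kappa/10$, $\zeta\in\mathsf Z$.

\emph{The disk at $0$.} Here $\psi_2=1$, $\psi_3=0$, and $\Delta^\sharp$ is analytic. Let $T_0$ be the symmetric function equal to $I-p_0\psi_1\e_{12}+\overline{p_0^\dagger}\psi_4\e_{23}$ on $D_1$. It has the same jumps as $T_c$, so
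\[
N_0=\Delta^\sharp\,e^{\hat\Theta}(T_cT_0^{-1})\,(\Delta^\sharp)^{-1}
\]
is a local solution. On $D_1$ the matrix $T_cT_0^{-1}-I$ is strictly upper triangular. Its $(12)$ and $(23)$ entries contain the factors $1-\psi_1$ and $1-\psi_4$, respectively. In this part of the disk we have
\[
\re\theta_{12}\le-c\kappa\dist(k,\Gamma_1),\qquad\re\theta_{23}\le-c\kappa\dist(k,\Gamma_2),\qquad\theta_{13}=\theta_{12}+\theta_{23}.
\]
Hence $N_0=I+\mathcal O(e^{-c\kappa|k|})$.

\emph{The disk at $\kappa$.} Here $\psi_1=1$ and $\psi_4=0$. With $\nu=\nu(p)$ and $z=(2\sqrt3)^{1/2}(k-\kappa)$,
\[
\frac{\Delta^\sharp_{22}}{\Delta^\sharp_{11}}e^{\theta_{21}}=(-z)^{-2i\nu}e^{iz^2/2}\lambda(k),\qquad
\lambda(k)=\big(2\sqrt3(\kappa^2+\kappa k+k^2)\big)^{i\nu}e^{-i\sqrt3\kappa^2}.
\]
The function $\lambda$ is analytic in the disk, $\overline{\lambda(\bar k)}=1/\lambda(k)$, and $\lambda^{\pm1}=\mathcal O(1)$. Let $n(z)$ and $b$ be as in Lemma \ref{pc}. Then
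\[
N_\kappa=\begin{pmatrix}n_{11}&\lambda^{-1}n_{12}&0\\ \lambda n_{21}&n_{22}&0\\0&0&1\end{pmatrix}
\]
is a bounded local solution. For $|k-\kappa|\ge\kappa/20$,
\[
N_\kappa=I+\frac{Z_\kappa(k)}{k-\kappa}+\mathcal O(\kappa^{-2}),\qquad Z_\kappa=\frac{\bar b\lambda^{-1}\e_{12}+b\lambda\e_{21}}{(2\sqrt3)^{1/2}} .
\]
The symmetry \eqref{sym} gives $N_\zeta$ and $Z_\zeta$ for $\zeta=\omega\kappa,\omega^2\kappa$. Only $Z_{\omega\kappa}$ has a nonzero $(13)$ entry. By \eqref{A}, the value of this entry at $\omega\kappa$ is
\begin{equation}\label{Z13}
\omega\,b\,\lambda(\kappa)(2\sqrt3)^{-1/2}=A(y,p).
\end{equation}

\emph{Gluing.} Let $\chi_\zeta=\chi(20|k-\zeta|/\kappa)$ and $\tilde N=I+\sum_\zeta\chi_\zeta(N_\zeta-I)$. Then
\[
\dbar\tilde N+\tilde NV^\sharp=\sum_\zeta(N_\zeta-I)\dbar\chi_\zeta+\Big(1-\sum_\zeta\chi_\zeta\Big)V^\sharp .
\]
This vanishes unless $\dist(k,\mathsf Z)\ge\kappa/20$. In that region, $\tilde N^{-1}=I+\mathcal O(\kappa^{-1})$ if $Y$ is large, and $V^\sharp=\mathcal O(e^{-c\kappa^2-c|k|^2})$ by \eqref{exp}. So the function $W$ in \eqref{W} satisfies
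\[
W=\sum_{\zeta\ne0}\frac{Z_\zeta(k)}{k-\zeta}\,\dbar\chi_\zeta+\mathcal O\big(\kappa^{-3}1_{|k|\le2\kappa}+e^{-c\kappa^2-c|k|^2}\big).
\]
The sum is $\mathcal O(\kappa^{-2}1_{|k|\le2\kappa})$. Thus $W=\mathcal O(1)$ in $L^1$ and $K_W=\mathcal O(\kappa^{-1})$ in operator norm. For large $Y$ we obtain $E=(I-K_W)^{-1}I=I+\mathcal O(\kappa^{-1})$, and $N=E\tilde N$ is a frozen solution. By \eqref{moment} and the Cauchy--Pompeiu formula,
\[
\Lim k(N-I)=-\frac1\pi\int_\C EW\,d^2w=\sum_{\zeta\ne0}Z_\zeta(\zeta)+\mathcal O(\kappa^{-1}).
\]
The lemma now follows from \eqref{Z13}.
\end{proof}

\section{Proofs of Theorems \ref{th2}--\ref{th4}}\label{proofsec}

\subsection{Proof of Theorem \ref{th2}}
By Liouville's theorem, a solution of RH problem \ref{RH0} has determinant $1$, and the quotient of two solutions is $I$. This proves uniqueness.

Let $p=p_0=\rho(M)$. On the ray $\arg k=\pi/6$ we have $P^\sharp=\Delta^\sharp$. This matrix equals $\Delta_0$ in Case I. In Case II it equals, for large $k$, $\Delta_0$ times a diagonal power series in $1/k$ with constant term $I$. In both cases, therefore, a frozen solution $N$ yields the solution $m^0=NP^\sharp$, and $Q_M(y)=\Lim kN_{13}$. Lemma \ref{caseI} gives existence and regularity. Lemma \ref{caseII} gives
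\begin{equation}\label{QR}
Q_M(y)=A(y,p_0)+\mathcal R(y,p_0,p_0),\qquad y\ge Y,
\end{equation}
which is \eqref{Qas} with the upper sign.

By Lemmas \ref{compare}, \ref{freeze}, and \ref{caseI}, for each $Y$ and all large $t$, Schwartz solutions satisfy
\begin{equation}\label{inner}
|\sqrt t\,q(x,t)-Q_M(y)|\le C\epsilon,\qquad|y|\le Y .
\end{equation}
The function $-q(-x,t)$ also solves the equation, and its initial data have integral $-M$. Letting $t\to\infty$ in \eqref{inner} for both solutions gives
\begin{equation}\label{odd}
Q_{-M}(-y)=-Q_M(y).
\end{equation}
This yields \eqref{Qas} with the lower sign.

It remains to prove \eqref{ode}. Let $E$ be as in the proof of Lemma \ref{caseI}. Then $E=I+m_1/k+O(k^{-2})$ and $E_y=O(k^{-1})$ as $k\to\infty$. Also $\partial_kE\in L^2(\C)$, since it is the Beurling transform of $\dbar E$. By uniqueness, $E$ is symmetric, so $(m_1)_{12}=\omega\bar Q_M$ and $(m_1)_{23}=\bar Q_M$.

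Let $\Psi=m^0e^\Theta$. Since $\Psi T_c^{-1}$ is entire, so are $\Psi_y\Psi^{-1}$ and $\Psi_k\Psi^{-1}$. For $|k|>2$ we have $\Psi=E\Delta^\sharp e^\Theta T$, where $T$ is given by \eqref{T} with constant $R_{ij}$. Here $\Delta^\sharp$ is piecewise constant, $T$ does not depend on $y$, and $e^{\hat\Theta}\partial_kT$ has Gaussian decay. An entire function that is $O(k^{-1})$ up to an $L^2$ function vanishes. Hence
\[
\Psi_y\Psi^{-1}=kJ+[m_1,J],\qquad\Psi_k\Psi^{-1}=2kJ^2+yJ+2[m_1,J^2].
\]
The $(13)$ entry of the compatibility condition at $k=0$ is
\[
2(1-\omega^2)Q_M'-(1-\omega)^2yQ_M-6(1-\omega^2)\bar Q_M^2=0,
\]
which is \eqref{ode}.\qed

\subsection{Proof of Theorem \ref{th3}}
Assume first that $q_0\in\mathcal S(\R)$. We must show that $\sqrt t\,|q-\qas|\le C\epsilon$. By \eqref{odd} and the symmetry $q(x,t)\mapsto-q(-x,t)$, it suffices to take $x>0$. Theorem \ref{th1} gives a $\varrho<1$, depending only on $\gamma$ and $L$, with $|r_1|\le\varrho$. Take $Y$ from Lemma \ref{caseII}. Let $p_0=p_+(0)$ and $p=p_+(k_0)$. Since $r_1$ and $\nu_+$ are bounded in $C^{0,\sigma}$, \eqref{p} gives
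\begin{equation}\label{pp0}
|p-p_0|\le C\varpi(k_0),\qquad|\nu(p)-\nu(p_0)|\le C\min(1,k_0^\sigma).
\end{equation}

If $0<y\le Y$, then \eqref{A}, \eqref{modulus}, and \eqref{pp0} give
\begin{equation}\label{smally}
|A(y,p)-A(y,p_0)|\le C\big(\varpi(k_0)+k_0^\sigma|\ln y|\big)\le C\epsilon\,y^{\sigma/2}.
\end{equation}
The claim then follows from \eqref{inner}.

If $y\ge Y$, then Lemmas \ref{compare}, \ref{freeze}, and \ref{caseII}, together with \eqref{QR}, give
\[
\sqrt t\,(q-\qas)=\mathcal R(y,p_0,p)-\mathcal R(y,p_0,p_0)+O(\epsilon).
\]
By \eqref{Rlip} and \eqref{pp0}, the difference on the right is at most
\[
C\,\frac{\varpi(k_0)}y+C\min(1,k_0^\sigma)\frac{\ln y}y,\qquad k_0=\frac y{2\sqrt t}.
\]
The first term is $O(\epsilon)$ because $\varpi(d)/d$ decreases. The second is $O(t^{-\sigma/2})$ if $\sigma<1$. If $\sigma=1$ it is $O(t^{-1/2}\ln t)$, as one sees by treating $y\le\sqrt t$ and $y\ge\sqrt t$ separately.

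For general $q_0$, choose Schwartz data converging to $q_0$ in $L^{2,\gamma}$. At a fixed time the solutions converge in $L^2$, and hence almost everywhere along a subsequence. The coefficients $r_\pm$ converge uniformly and stay bounded in $C^{0,\sigma}$. So $p_\pm$ and $\qas$ converge pointwise. The constants depend only on $\gamma$ and $L$, and the estimate passes to the limit. Finally, $\sqrt t\,\qas$ is bounded by Theorem \ref{th2}.\qed

\subsection{Proof of Theorem \ref{th4}}
\emph{Part $(i)$.} We refine Lemma \ref{freeze} in Case I with $\sigma=1$. The function $\nu_+$ is smooth on $[0,\infty)$ and rapidly decreasing with all its derivatives \cite[Lemma 2.2]{CL}. Integrating by parts in \eqref{hprime},
\[
h'(k)=\frac i{\sqrt t}\int_0^\infty\frac{\nu_+'(u)\,du}{u-k/\sqrt t}=id_t+O\Big(\frac{1+|\ln|k||}{\sqrt t}\Big),\qquad d_t:=\frac{\nu_+'(0)\ln t}{2\sqrt t}.
\]
Hence $H(k)=-3id_tk+O(t^{-1/2}(|k|^{1/2}+|k|^{3/2}))$. Adding $-3id_tk$ to $\theta_{12}$ is the same as replacing $y$ by $y-\sqrt3d_t$. If $V^\sharp$ is formed with this shifted value of $y$, the proof of Lemma \ref{freeze} therefore gives $\|V-V^\sharp\|_*=O(t^{-1/2})$. Lemma \ref{compare} yields \eqref{drift}.

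Suppose that $\nu_+'(0)\ne0$. Then $r_1(0)\ne0$, so $Q_M\not\equiv0$ by \eqref{Qas}. Uniqueness for \eqref{ode} gives $Q_M(0)\ne0$, and so $Q_M'(0)=3\overline{Q_M(0)}{}^2\ne0$. By \eqref{smally}, $\qas$ extends continuously to $x=0$ with the value $Q_M(0)/\sqrt t$. Thus
\[
(q-\qas)(0,t)=-\frac{\sqrt3}2\nu_+'(0)Q_M'(0)\frac{\ln t}t+O(t^{-1}).
\]
To find such data, let $q_0=a\phi$ with $\phi\in C_c^\infty(\R)$ and $a\downarrow0$. By \eqref{neumann},
\begin{equation}\label{born}
r_1(k)=a(\omega^2-1)\overline{\hat\phi(-\sqrt3k)}+O(a^2)\quad\text{in }C^1([0,\infty)).
\end{equation}
So $\nu_+'(0)\ne0$ for small $a$ whenever $(|\hat\phi|^2)'(0)\ne0$.

\emph{Part $(ii)$.} Choose $\phi\in C_c^\infty(\R)$ with $\|\phi\|_\gamma\le1$, $\int\phi\,dx=0$, and $\int e^{-i\sqrt3x^2/4}\phi\,dx\ne0$. Let $u$ be the solution at time $1$ of the linear part of \eqref{eq} with data $\phi$. The last condition says that $u(0)\ne0$.

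Given $t$, put $a=t^{1/4-\gamma/2}$ and $q_0(x)=at^{-1/2}\phi(x/\sqrt t)$. Then $\|q_0\|_\gamma\le1$. By scaling, $\sqrt t\,q(y\sqrt t,t)$ is the solution of \eqref{eq} at time $1$ with data $a\phi$. By Duhamel's formula and conservation of the $L^2$ norm, it equals $au(y)+O(a^2)$ when tested against a fixed Schwartz function. On the other hand, $M=0$ gives $Q_M\equiv0$ and $p_\pm(0)=0$. Scaling and \eqref{born} then give $\sqrt t\,|\qas|\le Ca|y|$. Testing against a nonnegative bump function supported close enough to $y=0$ shows that $\sqrt t\,\|q-\qas\|_{L^\infty}\ge ca$ for large $t$.

\emph{Part $(iii)$.} The sets
\[
F_n=\{q_0\in L^{2,1/2}:\ \sqrt t\,\|q(\cdot,t)\|_{L^\infty}\le n\text{ for all }t\ge n\}
\]
are closed, because the flow is continuous in $L^2$. By Baire's theorem it suffices to show that no $F_n$ contains a ball. If $q_0\in F_n\cap\mathcal S(\R)$, then $|Q_M|\le n$ by \eqref{inner}, and hence $\nu(\rho(M))\le2\sqrt3n^2$ by \eqref{Qas}. Since $(1+|x|)^{-1/2}\notin L^2$, the linear functional $q_0\mapsto M$ on $\mathcal S(\R)$ is unbounded for the norm $\|\cdot\|_{1/2}$. It therefore takes every complex value on the Schwartz functions in any ball. As $\sup_M|\rho(M)|=1$, no ball lies in $F_n$.\qed

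\appendix
\section{The parabolic cylinder model}
The following model goes back to Its \cite{I}; see also \cite{DZ}. We give explicit formulas because we need their dependence on $p$. Let $\sigma_1,\sigma_3$ be the Pauli matrices. For $\im z\ge0$, let $\psi_2=\psi(\pi-\arg z)$ and $\psi_3=\psi(\arg z)$.

\begin{lemma}\label{pc}
Let $|p|\le\varrho<1$, $\nu=\nu(p)$, and $b=\sqrt{2\pi}\,e^{i\pi/4-\pi\nu/2}/(p\,\Gamma(i\nu))$. There is a uniformly bounded $2\times2$ function $n(z)=\sigma_1\overline{n(\bar z)}\sigma_1$, continuous on $\C\setminus\{0\}$ and with determinant $1$, such that
\[
\dbar n=-n\Big(-p(-z)^{2i\nu}e^{-iz^2/2}\dbar\psi_2\,\e_{12}+\frac{\bar p\,(-z)^{-2i\nu}e^{iz^2/2}}{1-|p|^2}\dbar\psi_3\,\e_{21}\Big),\qquad\im z>0,
\]
and
\[
n(z)=I+\frac{\bar b\,\e_{12}+b\,\e_{21}}z+O(z^{-2}),\qquad z\to\infty .
\]
The expansion is uniform in $\arg z$ and $p$, and the first derivatives of the remainder with respect to $\re p$ and $\im p$ are also $O(z^{-2})$.
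\end{lemma}
\begin{proof}
The number $b$ is $\bar p$ times a smooth function of $|p|^2$, and $|b|^2=\nu$. Let $\mathsf D_a$ be the parabolic cylinder function. Define entire column vectors by
\begin{align*}
\Psi_1&=e^{\pi\nu/4}\begin{pmatrix}\mathsf D_{i\nu}(e^{-3\pi i/4}z)\\ be^{-3\pi i/4}\,\mathsf D_{i\nu-1}(e^{-3\pi i/4}z)\end{pmatrix},&
\tilde\Psi_2(z)&=\sigma_1\overline{\Psi_1(\bar z)},\\
\Psi_2&=e^{-3\pi\nu/4}\begin{pmatrix}\bar be^{-\pi i/4}\,\mathsf D_{-i\nu-1}(e^{-\pi i/4}z)\\ \mathsf D_{-i\nu}(e^{-\pi i/4}z)\end{pmatrix},&
\tilde\Psi_1(z)&=\sigma_1\overline{\Psi_2(\bar z)} .
\end{align*}
We apply the connection formula \cite[Chapter 12]{DLMF}
\[
\mathsf D_a(-w)=e^{i\pi a}\mathsf D_a(w)+\frac{\sqrt{2\pi}}{\Gamma(-a)}e^{i\pi(a+1)/2}\mathsf D_{-a-1}(iw)
\]
with $w=e^{i\pi/4}z$ and $a=i\nu,\ i\nu-1$. It gives $\Psi_1=\tilde\Psi_1+\bar p\tilde\Psi_2$, and by conjugation $\tilde\Psi_2=\Psi_2+p\Psi_1$. For $\im z>0$, let $G=e^{iz^2\sigma_3/4}(-z)^{-i\nu\sigma_3}$ and
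\begin{align*}
n&=(\Psi_1,\Psi_2)\Big(I+p\psi_2\e_{12}-\frac{\bar p\,\psi_3}{1-|p|^2}\e_{21}\Big)G\\
&=\big((1-\psi_3)\Psi_1+\psi_3e^{2\pi\nu}\tilde\Psi_1,\ (1-\psi_2)\Psi_2+\psi_2\tilde\Psi_2\big)G .
\end{align*}
The first line gives the $\dbar$ equation. The second shows that the boundary values on $\R\setminus\{0\}$ satisfy $n=\sigma_1\bar n\sigma_1$, so $n$ extends continuously by reflection.

In the second line, each $\mathsf D_a(w)$ occurs only where $|\arg w|\le3\pi/4-\pi/18$. There $\mathsf D_a(w)=w^ae^{-w^2/4}(1+O(w^{-2}))$, uniformly for $a$ in compact subsets of $\C$. The remainder is analytic in $a$, so by Cauchy's estimate its $a$-derivative obeys the same bound. Substitution gives the stated expansion. Finally, $\det n=1$ by Liouville's theorem.
\end{proof}

\end{document}
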